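\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\emph}[1]{{\bfseries\itshape{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A weak KAM theorem for nonholonomic Mechanics]{Invariant volumes and
global solutions of the Hamilton-Jacobi equation. A weak KAM theorem for
nonholonomic Mechanics}
\author{Claude}
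\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global existence theorem for the nonholonomic Hamilton-Jacobi
equation of de Le\'on, Marrero and Mart\'{\i}n de Diego. The data are a convex
Hamiltonian and a trivial skew-symmetric algebroid of rank two over a closed
manifold of any dimension. The algebroid is completely nonholonomic and has an
invariant volume. Below a critical energy the equation has no weak solution.
Every level above it carries a complete solution in the entropy sense, that is,
an ordered one-parameter family of global solutions which sweeps the level. For
mechanical systems the critical energy is the maximum of the potential. No
symmetry, Hamiltonization or variational principle is assumed. The invariant
volume turns the equation into a scalar conservation law, and complete
nonholonomy supplies the a priori estimates. Wherever a solution is continuous,
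its graph consists of nonholonomic trajectories. Examples show that the theorem
fails in rank three and fails without the invariant volume.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a Hamiltonian on the cotangent bundle of a closed manifold $Q$. The
stationary Hamilton-Jacobi equation asks for a $1$-form $\alpha$ on $Q$ such that
\begin{equation}\label{hj1}
d\alpha=0,\qquad H\circ\alpha=E .
\end{equation}
Smooth global solutions are exceptional, because characteristics cross. Weak
ones are not. By the theorems of Lions, Papanicolaou and Varadhan \cite{LPV} and
of Fathi \cite{Fa}, for convex superlinear $H$ every cohomology class contains a
viscosity solution of (\ref{hj1}) for a suitable $E$. The least such $E$ is a
Ma\~n\'e critical value \cite{CIPP}. Weak KAM theory is built on these facts.

For a nonholonomic system, de Le\'on, Marrero and Mart\'{\i}n de Diego
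\cite{LMM} replaced $TQ$ by the bundle $D$ of admissible velocities, and $d$ by
the almost differential $d^D$ of the nonholonomic bracket (see also
\cite{ILM,OB}). If the constraints are completely nonholonomic, their equation
for a section $\alpha$ of $D^*$ reads
\begin{equation}\label{hj2}
d^D\alpha=0,\qquad h\circ\alpha=E ,
\end{equation}
and the graph of a smooth solution is invariant under the dynamics. The study of
complete solutions is proposed at the end of \cite{LMM}. Ohsawa and Bloch
\cite[Section 1.4]{OB} point out that it is unknown how this theory is related to
invariant measures.

The present paper concerns the global solvability of (\ref{hj2}). To our
knowledge, no general result of this kind is available. Solutions have been found
by an ansatz in examples, or by first making the reduced system Hamiltonian (see
Remark \ref{history}). The classical tools do not apply. The trajectories are not
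extremals of an action, so there is no Lax-Oleinik semigroup. Moreover
$(d^D)^2\neq0$, so $\alpha$ has in general no potential, and one cannot speak of
viscosity solutions.

We treat systems with two degrees of freedom, meaning that $D$ has rank two. The
dimension of $Q$ is arbitrary. In this rank (\ref{hj2}) has as many equations as
unknowns, while in higher rank it is overdetermined. Our starting point is that
$d^D\alpha$ is a divergence exactly when the dynamics preserves a volume of the
natural type. Then (\ref{hj2}) becomes a scalar conservation law for the angle of
$\alpha$, and Kruzhkov's entropy condition \cite{Kr} can take the place of the
viscosity condition.

The main result is Theorem \ref{main}. Suppose that $D$ is trivial, completely
nonholonomic and has an invariant volume, and let
\[
E_c=\inf\{\max_Q h\circ\alpha\;/\;\alpha\mbox{ smooth, } d^D\alpha=0\}.
\]
For $E<E_c$ there is no weak solution of (\ref{hj2}). For every $E>E_c$ there is
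a complete solution: an ordered family of global entropy solutions which turns
once around the energy level, and whose parameter measures the volume swept out.
Theorem \ref{HJtheorem} extends the Hamilton-Jacobi theorem of \cite{LMM} to
these solutions on any open set where they are continuous. The results apply to
the knife edge, the vertical rolling disk, and the Suslov and Veselova tops, with
completely arbitrary potentials.

Two difficulties have to be overcome. The flux is periodic in the unknown, so no
barrier prevents the angle of an approximate solution from winding without bound.
Also, the usual compactness theorems for conservation laws are not available,
since all characteristic velocities lie in a plane field. We deal with both by
one estimate, which is a quantitative form of the fact that $d^Du=0$ forces $u$
to be constant. Exact solutions are then obtained as quantiles of a Young measure.

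We do not treat the critical energy, and we do not prove that the solutions are
piecewise continuous. Section \ref{limits} shows by examples where the theory
stops.

The paper is arranged as follows. Section \ref{sec2} rewrites (\ref{hj2}) as a
conservation law. Section \ref{sec3} contains the estimates which come from
complete nonholonomy. The two theorems are proved in Section \ref{sec4} and
applied to mechanical systems in Section \ref{sec5}, where earlier work is also
reviewed. Some open questions follow, and two auxiliary propositions are proved
in an appendix.

\section{Skew-symmetric algebroids, invariant volumes and conservation
laws}\label{sec2}

Throughout, $Q$ is a closed connected manifold of positive dimension and
$(D,\lcf\cdot,\cdot\rcf_D,\rho_D)$ is a \emph{skew-symmetric algebroid} over $Q$.
Thus the bracket of sections of $D$ is skew-symmetric and obeys the Leibniz rule
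with anchor $\rho_D:D\to TQ$, but the Jacobi identity is not required. We assume
that $D$ has a global basis of sections $\{X_1,X_2\}$, and we write
\[
Y_i=\rho_D(X_i),\qquad \lcf X_1,X_2\rcf_D=C^1X_1+C^2X_2 .
\]
Let $(p_1,p_2)$ be the dual fibre coordinates on $D^*$. For a section
$\alpha=(\alpha_1,\alpha_2)$ of $D^*$ we identify $d^D\alpha$ with the function
\begin{equation}\label{dD}
d^D\alpha=Y_1\alpha_2-Y_2\alpha_1-C^1\alpha_1-C^2\alpha_2 .
\end{equation}
This also makes sense as a distribution when $\alpha$ is bounded and measurable.
We call $\alpha$ a \emph{cocycle} if $d^D\alpha=0$. The Hamiltonian vector field
${\mathcal H}_h$ of $h:D^*\to\R$ is given by (see \cite[Section 4.1]{LMM})
\begin{equation}\label{hameq}
\dot q=h_{p_1}Y_1+h_{p_2}Y_2,\qquad
\dot p_1=-Y_1h-C^jp_j\,h_{p_2},\qquad
\dot p_2=-Y_2h+C^jp_j\,h_{p_1},
\end{equation}
where $Y_ih$ is computed at fixed $p$. We say that $h$ is \emph{convex} if it is
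smooth, tends to $+\infty$ as $|p|\to\infty$, and has positive definite Hessian on
each fibre.

The next statement is known in any rank \cite{FGM,Gr}. We include the short proof.

\begin{proposition}\label{unimod}
Let $\mu$ be a smooth positive measure on $Q$, with divergence operator $\dv$. The
following conditions are equivalent:
\begin{enumerate}
\item The measure $\mu\otimes dp_1dp_2$ is invariant under ${\mathcal H}_h$ for
some convex $h$.
\item It is invariant under ${\mathcal H}_h$ for every $h$.
\item $d^D\alpha=\dv(\alpha_2Y_1-\alpha_1Y_2)$ for every section $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{hameq}), the divergence of ${\mathcal H}_h$ is
$(\dv Y_1+C^2)h_{p_1}+(\dv Y_2-C^1)h_{p_2}$. So (i) and (ii) both mean that
$\dv Y_1=-C^2$ and $\dv Y_2=C^1$. By (\ref{dD}), this is also the meaning of (iii).
\end{proof}

If such a measure exists, $D$ is called \emph{unimodular}. From now on we assume
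this and normalize $\mu(Q)=1$. Lebesgue spaces refer to $\mu$, and $\bar u$
denotes the mean of a function $u$. We also fix a convex Hamiltonian $h$.

\begin{definition}
The \emph{critical energy} of $h$ is
\[
E_c=\inf\{\max_Q h\circ\alpha\;/\;\alpha\mbox{ is a smooth cocycle}\}.
\]
\end{definition}

Fix $E>E_c$ and a smooth cocycle $\alpha^0$ with $h\circ\alpha^0<E$. Each fibre of
$h^{-1}(E)$ is a strictly convex closed curve around $\alpha^0(q)$. In polar
coordinates it is $\alpha^0(q)+R(q,\vartheta)(\cos\vartheta,\sin\vartheta)$. We use
the new parameter
\[
s=2\pi\int_0^\vartheta R^{-1}\,d\vartheta'\Big/\int_0^{2\pi}R^{-1}\,d\vartheta' .
\]
This gives a smooth counterclockwise parametrization $\gamma(q,s)$, of period
$2\pi$ in $s$, whose average over a period is $\alpha^0(q)$. Put
\begin{equation}\label{FG}
F=\gamma_2Y_1-\gamma_1Y_2,\qquad G=\dv F,\qquad
\Gamma=F'-G\frac{\partial}{\partial s}.
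\end{equation}
Here the divergence is taken at fixed $s$ and a prime means $\partial/\partial s$.
For a function or a constant $\theta$, we write $F(\theta)$ for
$q\mapsto F(q,\theta(q))$, and similarly for $\gamma$ and $G$. The section
$\alpha=\gamma(\theta)$ has energy $E$, and by Proposition \ref{unimod} the
Hamilton-Jacobi equation (\ref{hj2}) becomes
\begin{equation}\label{law}
\dv F(\theta)=0 .
\end{equation}

\begin{proposition}\label{param}
\begin{enumerate}
\item $\int_0^{2\pi}G(q,s)\,ds=0$ for all $q\in Q$.
\item The vector field $\Gamma$ preserves $\mu\otimes ds$. In the coordinates
$(q,s)$, the restriction of ${\mathcal H}_h$ to $h^{-1}(E)$ is $\kappa\Gamma$ for
a function $\kappa>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $G(k)=d^D\gamma(k)$ for constant $k$, so the integral in (i) is
$2\pi\,d^D\alpha^0=0$. The divergence of $\Gamma$ is $G'-G'=0$. The outward normal
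to the curve is $(\gamma_2',-\gamma_1')$. Hence
$(h_{p_1},h_{p_2})=\kappa(\gamma_2',-\gamma_1')$ with $\kappa>0$, and
$\dot q=\kappa F'$. Differentiating $h(q,\gamma(q,s))=E$ gives
$Y_ih=-h_{p_1}Y_i\gamma_1-h_{p_2}Y_i\gamma_2$. Substituting this and
$p=\gamma(q,s)$ in (\ref{hameq}), we find $\gamma_1'\dot s=h_{p_2}G$ and
$\gamma_2'\dot s=-h_{p_1}G$. Thus $\dot s=-\kappa G$.
\end{proof}

We will need to allow a source term in (\ref{law}).

\begin{definition}\label{entropy}
Let $\theta,f\in L^1$. We call $\theta$ an \emph{entropy solution with source} $f$
if $\dv F(\theta)=f$ as distributions and, for almost every $k\in\R$, the
distribution
\begin{equation}\label{mk}
m_k=-\dv\big[\one_{\{\theta>k\}}(F(\theta)-F(k))\big]
+\one_{\{\theta>k\}}(f-G(k))
\end{equation}
is nonnegative. If $f=0$, we call $\theta$, and also $\alpha=\gamma(\theta)$, an
\emph{entropy solution} of the Hamilton-Jacobi equation.
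\end{definition}

The definition is stable under convergence of $\theta$ and $f$ in $L^1$. Indeed,
along a subsequence which converges almost everywhere, (\ref{mk}) passes to the
limit for every $k$ with $\mu\{\theta=k\}=0$. Each $m_k\geq0$ is a measure, of mass
\begin{equation}\label{mass}
m_k(Q)=\int_{\{\theta>k\}}(f-G(k))\,d\mu .
\end{equation}
The measure $m=m_k\,dk$ on $Q\times\R$ will be called the \emph{defect} of
$\theta$. The following identity is the kinetic formulation of \cite{LPT}.

\begin{proposition}\label{kinetic}
If $\theta$ is an entropy solution with source $f$ and
$\varphi\in C_c^\infty(Q\times\R)$, then
\begin{equation}\label{kin}
\int_Q\int_{-\infty}^{\theta(q)}\Gamma\varphi\,ds\,d\mu
=\int\varphi'\,dm-\int_Qf(q)\,\varphi(q,\theta(q))\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Apply (\ref{mk}) to $\varphi'(\cdot,k)$ and integrate in $k$. This gives
\[
\int\varphi'\,dm=\int_Q\int_{-\infty}^{\theta}
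\big[(F(\theta)-F(k))\varphi'+(f-G(k))\varphi'\big]\,dk\,d\mu ,
\]
where the vector fields act on the variable $q$. An integration by parts in $k$
turns the first term into $F'(k)\varphi$.
\end{proof}

\begin{remark}\label{shock}
For $f=0$, identity (\ref{kin}) says that the region under the graph of $\theta$
is invariant under the dynamics, up to a vertical transport of one sign measured
by $m$. A smooth solution is an entropy solution with $m=0$.

Suppose instead that $\theta$ is piecewise smooth and jumps from $\theta^-$ to
$\theta^+>\theta^-$ across a hypersurface, whose conormal $n$ points to the side
of $\theta^+$. The entropy condition then says that
$n(F(k))\geq n(F(\theta^-))=n(F(\theta^+))$ for $\theta^-<k<\theta^+$. In
particular $n(F'(\theta^-))\geq0\geq n(F'(\theta^+))$. So trajectories run into
the discontinuity, as they do at the singularities of a viscosity solution.
\end{remark}

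\section{Entropy solutions and complete nonholonomy}\label{sec3}

From now on $D$ is also \emph{completely nonholonomic}: the vector fields
$Y_1,Y_2$ and their iterated brackets span $TQ$. When the anchor has constant
rank, this is \cite[Definition 3.1]{LMM}. By the orbit theorem, a smooth function
with $Y_1u=Y_2u=0$ is constant. We need a quantitative form of this fact. Let
\[
L\psi=-\dv\big((Y_1\psi)Y_1+(Y_2\psi)Y_2\big).
\]
The following is a consequence of H\"ormander's theorem \cite{Ho} and of the
estimates and embeddings of Rothschild and Stein
\cite[Theorems 13, 16 and 18]{RS}, since $Q$ is closed and the kernel of $L$
consists of the constants.

\begin{theorem}\label{RS}
For every $g\in C^\infty(Q)$ there is a unique $\psi_g\in C^\infty(Q)$ of zero
mean with $L\psi_g=g-\bar g$. If $p<\infty$ is large enough, the maps
$g\mapsto Y_jY_i\psi_g$ extend to bounded operators $L^p\to L^p$, and the maps
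$g\mapsto Y_i\psi_g$ extend to compact operators $L^p\to C(Q)$.
\end{theorem}

We fix such a $p$ and put $r=p/(p-1)$. Let ${\mathcal M}$ be the space of finite
signed measures on $Q$, with the total variation norm.

\begin{lemma}\label{poincare}
There are a bounded operator $T:(L^r)^4\to L^r$ and a compact operator
$K:{\mathcal M}^2\to L^r$ with the following property. Suppose that $u\in L^r$,
$w=(w_{ij})\in(L^r)^4$ and $\omega=(\omega_i)\in{\mathcal M}^2$ satisfy
\begin{equation}\label{grad}
\int u\dv(\zeta Y_i)\,d\mu=\sum_j\int w_{ij}\,Y_j\zeta\,d\mu+\int\zeta\,d\omega_i
\end{equation}
for $i=1,2$ and all $\zeta\in C^\infty(Q)$. Then $u-\bar u=Tw+K\omega$.
\end{lemma}

\begin{proof}
For smooth $g$, take $\zeta=Y_i\psi_g$ in (\ref{grad}) and sum over $i$. We obtain
\[
\int(u-\bar u)g\,d\mu=\int u\,L\psi_g\,d\mu
=-\sum_{i,j}\int w_{ij}\,Y_jY_i\psi_g\,d\mu-\sum_i\int Y_i\psi_g\,d\omega_i .
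\]
So, up to sign, $T$ and $K$ are given by the adjoints of the operators in Theorem
\ref{RS}. The adjoint of a compact operator is compact.
\end{proof}

The next lemma applies this to the superlevel sets of an entropy solution. Its
point is that the characteristic directions over any interval of angles already
span $D$.

\begin{lemma}\label{window}
Let $I=(k_1,k_2)$ be a bounded interval, and let $\theta$ be an entropy solution
with source $f$ and defect $m$. Then $u=\one_{\{\theta\geq k_2\}}$ satisfies
(\ref{grad}) with
\[
|w|\leq C\,\one_{\{\theta\in I\}},\qquad
\|\omega\|\leq C\Big(m(Q\times I)+\int_{\{\theta\in I\}}(1+|f|)\,d\mu\Big).
\]
The constant $C$ does not depend on $\theta$ or $f$, and does not change when $I$
is translated by $2\pi$.
\end{lemma}

\begin{proof}
Write $F'=e_1Y_1+e_2Y_2$, with $(e_1,e_2)=(\gamma_2',-\gamma_1')$. Choose a
nonzero function $b\geq0$ in $C_c^\infty(I)$. The level curves contain no segment,
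so the matrix $A_{ij}(q)=\int b\,e_ie_j\,ds$ is positive definite. The functions
$b_i=b\sum_l(A^{-1})_{il}\,e_l$ are smooth, are supported in $Q\times I$, and
satisfy $\int b_iF'\,ds=Y_i$.

Take $\varphi=\zeta b_i$ in (\ref{kin}). Since
$\Gamma\varphi=\dv(\varphi F')-(G\varphi)'$, we have
\[
\int_{-\infty}^{\theta}\Gamma\varphi\,ds=
\begin{cases}
0&\mbox{if }\theta\leq k_1,\\
\sum_ja_{ij}Y_j\zeta+a_i\zeta&\mbox{if }\theta\in I,\\
\dv(\zeta Y_i)&\mbox{if }\theta\geq k_2,
\end{cases}
\]
where $a_{ij}=\int_{k_1}^\theta b_ie_j\,ds$ and
$a_i=\int_{k_1}^\theta\Gamma b_i\,ds$ are bounded. Thus (\ref{grad}) holds with
$w_{ij}=-a_{ij}\one_{\{\theta\in I\}}$. The measure $\omega_i$ is the projection
of $b_i'\,m$ to $Q$, minus $(a_i\one_{\{\theta\in I\}}+f\,b_i(\theta))\mu$. The
last assertion follows from the periodicity of $F$.
\end{proof}

Our first consequence is that the angle cannot wind much.

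\begin{proposition}\label{tails}
There is a constant $C$ with the following property. Let $\theta$ be an entropy
solution with source $f$. Suppose that $|f|\leq\|G\|_\infty$ and
$\int_{\{\theta>k\}}f\,d\mu\leq0$ for all $k$. Then
\begin{equation}\label{exp}
\mu\{|\theta-\bar\theta|>t\}\leq Ce^{-t/C}\quad\mbox{ for all }t\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$, put $I_j=(2\pi j,2\pi j+2\pi)$ and
$t_j=\mu\{\theta\geq2\pi j\}$. By (\ref{mass}),
\[
m(Q\times I_j)\leq-\int_Q\int_{I_j\cap(-\infty,\theta(q))}G(q,k)\,dk\,d\mu .
\]
By Proposition \ref{param}(i), the inner integral vanishes unless
$\theta(q)\in I_j$. Hence
\[
m(Q\times I_j)\leq2\pi\|G\|_\infty\,\mu\{\theta\in I_j\},\qquad
\mu\{\theta\in I_j\}\leq t_j-t_{j+1}\leq1 .
\]
Let $u=\one_{\{\theta\geq2\pi j+2\pi\}}$. Lemmas \ref{poincare} and \ref{window}
give $\|u-\bar u\|_r\leq C(t_j-t_{j+1})^{1/r}$. On the other hand,
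$\|u-\bar u\|_r^r\geq2^{-r}\min(t_{j+1},1-t_{j+1})$. So there is a constant
$C_1\geq1$ such that
\[
\min(t_{j+1},1-t_{j+1})\leq C_1(t_j-t_{j+1})\quad\mbox{ for all }j .
\]
Let $\beta=C_1/(1+C_1)<1$, and let $j_0$ be the least integer with
$t_{j_0}\leq1/2$. For $j\geq j_0$ we get $t_{j+1}\leq\beta t_j$. For $j+1<j_0$ we
get $1-t_j\leq\beta(1-t_{j+1})$. This proves (\ref{exp}) with $2\pi j_0$ in place
of $\bar\theta$. Integrating in $t$ bounds $|\bar\theta-2\pi j_0|$ by a constant,
and (\ref{exp}) follows.
\end{proof}

The second consequence is that solutions cannot oscillate between two separated
states.

\begin{proposition}\label{twostates}
Let $\theta_n$ be entropy solutions whose sources $f_n$ are bounded in $L^1$. Let
$I=(k_1,k_2)$ be a bounded interval and $B\subseteq Q$ a measurable set such that
$\mu(B\cap\{\theta_n\in I\})\to0$. Then the sequence
$\one_B\one_{\{\theta_n\geq k_2\}}$ is relatively compact in $L^r$.
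\end{proposition}

\begin{proof}
Put $u_n=\one_{\{\theta_n\geq k_2\}}$. By (\ref{mass}), the defects of the
$\theta_n$ have bounded mass on $Q\times I$. By Lemma \ref{window}, $u_n$
satisfies (\ref{grad}) with $\omega_n$ bounded in ${\mathcal M}^2$, $w_n$
uniformly bounded, and $\one_Bw_n\to0$ in $L^r$.

Given $\varepsilon>0$, choose a smooth function $\chi$ with
$\|\chi-\one_B\|_r<\varepsilon$. By the Leibniz rule, $\chi u_n$ satisfies
(\ref{grad}) with $\chi w_n$ in place of $w$ and with a bounded sequence of
measures. By Lemma \ref{poincare}, the sequence $\chi u_n-T(\chi w_n)$ is
relatively compact. Moreover $\limsup\|T(\chi w_n)\|_r\leq C\varepsilon$ and
$\|\chi u_n-\one_Bu_n\|_r<\varepsilon$, with $C$ independent of $\varepsilon$. So
the sequence $\one_Bu_n$ is totally bounded.
\end{proof}

\section{Invariant volumes and Hamilton-Jacobi equation}\label{sec4}

\subsection{Complete solutions}

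In the smooth theory, a complete solution of energy $E$ is a foliation of
$h^{-1}(E)$ by graphs of solutions. Assuming that their angles are real valued, we
may label the leaves by their mean angle. This suggests the following notion.

\begin{definition}\label{complete}
A \emph{complete entropy solution} of energy $E$ is a family
$(\theta_c)_{c\in\R}$ of entropy solutions such that, almost everywhere on $Q$,
\[
\theta_c\leq\theta_{c'}\ \mbox{ for }c\leq c',\qquad
\theta_{c+2\pi}=\theta_c+2\pi ,
\]
and such that $\bar\theta_c=c$ for all $c$.
\end{definition}

In such a family $\|\theta_{c'}-\theta_c\|_1=|c'-c|$. So the sections
$\gamma(\theta_c)$ form a continuous loop of global solutions of (\ref{hj2}). The
regions between their graphs fill the energy level, and the region between
$\theta_c$ and $\theta_{c'}$ has volume $|c'-c|$. Thus $c$ plays the role of an
action variable. The purpose of this subsection is to prove the following theorem.

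\begin{theorem}\label{main}
Let $D$ be a skew-symmetric algebroid of rank two over a closed connected manifold
$Q$. Suppose that $D$ is trivial as a vector bundle, unimodular and completely
nonholonomic. Let $h:D^*\to\R$ be a convex Hamiltonian with critical energy $E_c$.
\begin{enumerate}
\item For every $E>E_c$ there is a complete entropy solution of energy $E$. Its
members satisfy (\ref{exp}). Any given smooth solution $\theta:Q\to\R$ of
(\ref{law}) can be required to be one of them.
\item For $E<E_c$ there is no bounded measurable section $\alpha$ of $D^*$ such
that $d^D\alpha=0$ as a distribution and $h\circ\alpha\leq E$ almost everywhere.
\end{enumerate}
\end{theorem}

The proof uses two further results. The first provides a resolvent for
(\ref{law}), in the spirit of Crandall \cite{Cr}.

\begin{proposition}\label{resolvent}
There are $\lambda>0$ and a map $J:L^1\to L^1$ such that, for all $g,g_1,g_2\in L^1$:
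\begin{enumerate}
\item $\overline{Jg}=\bar g$ and $J(g+2\pi)=Jg+2\pi$.
\item $\int(Jg_1-Jg_2)^+d\mu\leq\int(g_1-g_2)^+d\mu$. In particular, $J$ preserves
the order and does not increase $L^1$ distances.
\item $Jg$ is an entropy solution with source $(g-Jg)/\lambda$.
\item $J$ fixes every smooth solution of (\ref{law}).
\end{enumerate}
\end{proposition}

For the second, recall the theorem on Young measures \cite{Ba}. A uniformly
integrable sequence in $L^1$ has a subsequence $\theta_n$ which \emph{generates} a
measurable family $(\nu_q)_{q\in Q}$ of probability measures on $\R$. This means that
\[
\int_Q\Psi(q,\theta_n(q))\,d\mu\longrightarrow
\int_Q\int_\R\Psi(q,s)\,d\nu_q(s)\,d\mu
\]
whenever $\Psi$ is measurable in $q$, continuous in $s$, and bounded in absolute
value by $C|s|$ plus an integrable function of $q$. For $0<\tau<1$, the
\emph{quantile}
\[
v_\tau(q)=\min\{x\in\R\;/\;\nu_q((x,\infty))\leq\tau\}
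\]
is nonincreasing in $\tau$, and $\nu_q$ is the image of Lebesgue measure on
$(0,1)$ under $\tau\mapsto v_\tau(q)$.

\begin{proposition}\label{quantiles}
Let $\theta_n$ be a uniformly integrable sequence which generates $(\nu_q)$, and
suppose that $\|J\theta_n-\theta_n\|_1\to0$. Then $v_\tau\in L^1$, and
$Jv_\tau=v_\tau$ for all $\tau$ outside a countable set.
\end{proposition}

Both propositions are proved in the Appendix.

\medskip\noindent{\it Proof of Theorem \ref{main}.}
(i) Let ${\mathcal S}$ be the set of fixed points of $J$. It is closed in $L^1$,
is invariant under translation by $2\pi$, and consists of entropy solutions.

\smallskip
{\it Step 1: ${\mathcal S}$ is not empty.} For $0<\delta<1$, Banach's theorem
gives $\theta^\delta\in L^1$ with $\theta^\delta=J((1-\delta)\theta^\delta)$. It
has zero mean, and it is an entropy solution with source
$f=-\delta\theta^\delta/\lambda$. Let us check the hypotheses of Proposition
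\ref{tails}.

For $k\geq0$ it is clear that $\int_{\{\theta^\delta>k\}}f\,d\mu\leq0$. For $k<0$
this integral equals $-\int_{\{\theta^\delta\leq k\}}f\,d\mu\leq0$. Next, put
$k_0=\lambda\|G\|_\infty/\delta$. If $k>k_0$, the integrand in (\ref{mass}) is
negative. As $m_k(Q)\geq0$, we get $\theta^\delta\leq k_0$ almost everywhere.
Since $f$ and $G(k)$ have zero mean, we also have
$m_k(Q)=-\int_{\{\theta^\delta\leq k\}}(f-G(k))\,d\mu$. In the same way this gives
$\theta^\delta\geq-k_0$. Hence $|f|\leq\|G\|_\infty$.

By Proposition \ref{tails}, the family $(\theta^\delta)$ is uniformly integrable.
Moreover $\|J\theta^\delta-\theta^\delta\|_1\leq\delta\|\theta^\delta\|_1\to0$ as
$\delta\to0$. Proposition \ref{quantiles} now provides an element of ${\mathcal S}$.

\smallskip
{\it Step 2: ${\mathcal S}$ has no gaps.} Let $\theta^-\leq\theta^+$ be distinct
elements of ${\mathcal S}$. We claim that the order interval $[\theta^-,\theta^+]$
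contains a third one. This interval is closed, convex and invariant under $J$. Put
$g=(\theta^-+\theta^+)/2$ and take $\delta_n\to0$. Banach's theorem gives
$\theta_n\in[\theta^-,\theta^+]$ with
\[
\theta_n=J\big((1-\delta_n)\theta_n+\delta_ng\big).
\]
Then $\bar\theta_n=\bar g$ and $\|J\theta_n-\theta_n\|_1\to0$. Also, $\theta_n$ is
an entropy solution with source $\delta_n(g-\theta_n)/\lambda$, which tends to
zero in $L^1$. The sequence is uniformly integrable, so we may assume that it
generates a family $(\nu_q)$. The quantiles lie in $[\theta^-,\theta^+]$.

Suppose that the claim is false. By Proposition \ref{quantiles}, $v_\tau$ is
$\theta^+$ or $\theta^-$ for all but countably many $\tau$. By monotonicity there
is $\tau_0$ such that $v_\tau=\theta^+$ for $\tau<\tau_0$ and $v_\tau=\theta^-$ for
$\tau>\tau_0$. Comparing means gives $\tau_0=1/2$. So, for almost every $q$, the
measure $\nu_q$ gives weight $1/2$ to each of $\theta^-(q)$ and $\theta^+(q)$.

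Choose $k_1<k_2$ such that $B=\{\theta^-<k_1\}\cap\{\theta^+>k_2\}$ has positive
measure. For $q\in B$, the measure $\nu_q$ does not charge $[k_1,k_2]$. Therefore
$\mu(B\cap\{k_1<\theta_n<k_2\})\to0$, and $\one_B\one_{\{\theta_n\geq k_2\}}$
converges weakly to $\frac12\one_B$. By Proposition \ref{twostates} the
convergence is strong. This is impossible, since these functions take only the
values $0$ and $1$.

\smallskip
{\it Step 3: the complete solution.} Let $\theta\in{\mathcal S}$. By Proposition
\ref{resolvent}(iv), $\theta$ may be any given smooth solution. By Zorn's lemma,
${\mathcal S}\cap[\theta,\theta+2\pi]$ has a maximal totally ordered subset
${\mathcal C}$. It contains $\theta$ and $\theta+2\pi$. It is closed in $L^1$,
because its closure is again totally ordered. The mean is an isometry from
${\mathcal C}$ onto a closed subset of $[\bar\theta,\bar\theta+2\pi]$. By Step 2
and maximality, this subset is the whole interval. We label the elements of
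${\mathcal C}$ by their means and extend by $\theta_{c+2\pi}=\theta_c+2\pi$. This
is a complete entropy solution. Proposition \ref{tails} with $f=0$ gives (\ref{exp}).

\smallskip
(ii) Let $\alpha$ be a bounded measurable cocycle with $h\circ\alpha\leq E$ almost
everywhere. We must show that $E\geq E_c$. Regularize the components of $\alpha$
by convolution in charts and a partition of unity. We obtain smooth sections
$\alpha^n$, whose values are averages of nearby values of $\alpha$. By convexity
and uniform continuity, $\max h\circ\alpha^n\leq E+o(1)$.

By Friedrichs' commutator lemma \cite{Fr}, $g_n=d^D\alpha^n$ tends to zero in
$L^p$. Being a divergence, $g_n$ has zero mean. Put
$\beta^n=(-Y_2\psi_{g_n},Y_1\psi_{g_n})$. Then $d^D\beta^n=-L\psi_{g_n}=-g_n$, and
$\beta^n\to0$ uniformly by Theorem \ref{RS}. So $\alpha^n+\beta^n$ is a smooth
cocycle with $\max h\circ(\alpha^n+\beta^n)\leq E+o(1)$.
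\hfill$\Box$

\begin{remark}
Step 2 does not follow from the abstract properties of $J$. Alspach's map
\cite{Al} is an isometry of an order interval of $L^1$ which preserves order and
means, and it fixes only the two endpoints. Here complete nonholonomy excludes
this behaviour.
\end{remark}

\subsection{Entropy solutions and Hamilton equations}

By Proposition \ref{kinetic}, the region between two members of a complete
solution is invariant when their defects vanish. We now relate a single solution
to individual trajectories. The next theorem is the counterpart of
\cite[Theorem 4.1]{LMM}. For conservation laws on $\R^n$ with homogeneous flux,
the corresponding statement is due to Silvestre \cite{Si}.

\begin{theorem}\label{HJtheorem}
Let $\theta$ be an entropy solution which is continuous on an open set
$U\subseteq Q$, and let $\alpha=\gamma(\theta)$. A solution of the Hamilton
equations which meets the graph of $\alpha_{|U}$ remains in it, forward and
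backward in time, as long as its projection remains in $U$.
\end{theorem}

\begin{proof}
By Proposition \ref{param}, we may work with $\Gamma$ on $U\times\R$. From
(\ref{mk}) and (\ref{law}), the defect vanishes off the graph of $\theta$. The
first two steps take place in a chart, with the Euclidean metric.

\smallskip
{\it Step 1.} Let $\psi$ be smooth, with $\theta\leq\psi$ near $q_0\in U$ and
equality at $q_0$. We claim that $\Gamma(s-\psi)\geq0$ at $(q_0,\theta(q_0))$.
Suppose not. After adding $|q-q_0|^2$ to $\psi$, we can find a small closed ball
$B$ around $q_0$ and $\sigma>0$ with the following property. The compact set
\[
N=\{(q,s)\;/\;q\in B,\ \psi(q)-\sigma\leq s\leq\theta(q)\}
\]
projects into the interior of $B$, and $\Gamma(s-\psi)<0$ on $N$. Let $\zeta\geq0$
be supported in $B$ and equal to $1$ near the projection of $N$. Let $\eta$ be
smooth, zero on $(-\infty,0]$, with $\eta'>0$ on $(0,\infty)$. Use in (\ref{kin})
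the function $\varphi=\zeta\,\eta(s-\psi+\sigma)$, cut off far above the graph. The
left side is $\int_N\eta'\,\Gamma(s-\psi)<0$, and the right side is
$\int\zeta\eta'\,dm\geq0$. This proves the claim.

Since $\Gamma$ preserves the volume, the left side of (\ref{kin}) is also
$-\int_Q\int_\theta^\infty\Gamma\varphi\,ds\,d\mu$. The same argument with
$\eta(\psi+\sigma-s)$ then shows that $\Gamma(s-\psi)\leq0$ at a point where $\psi$
touches $\theta$ from below.

\smallskip
{\it Step 2.} Let $H^-=\{s\leq\theta\}$. Consider a small closed ball, of centre
$y$, which meets $H^-$ only at a boundary point $z$, and put $n=(y-z)/|y-z|$. We
claim that $\langle\Gamma(z),n\rangle\geq0$. The vertical component $n_s$ is
nonnegative. If $n_s>0$, the claim is Step 1 applied to the lower half of the sphere.

If $n_s=0$, we approximate $n$ by nonhorizontal normals, as in \cite{Ro}. Let
$\ell(t)$ be the distance from $y-t\,\partial_s$ to $H^-$. The continuity of
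$\theta$ gives $\ell(t)<\ell(0)$ for small $t>0$. As $\ell$ is Lipschitz, there
are $t_j\to0^+$ with $\ell'(t_j)<0$. Let $z_j\in H^-$ be a nearest point to
$y-t_j\partial_s$, and $n_j$ the corresponding unit normal. The vertical component
of $n_j$ is $-\ell'(t_j)>0$, so $\langle\Gamma(z_j),n_j\rangle\geq0$. Since $z$ is
the only nearest point to $y$, we have $(z_j,n_j)\to(z,n)$. The claim follows.

\smallskip
{\it Step 3.} Bony's theorem \cite{Bo} states that a closed set is forward
invariant under a Lipschitz vector field whose product with every such exterior
normal is nonpositive. So $H^-$ is backward invariant under $\Gamma$ in
$U\times\R$. By symmetry, so is $\{s\geq\theta\}$. Hence the graph is backward
invariant, and the open sets $\{s<\theta\}$ and $\{s>\theta\}$ are forward invariant.

Finally, suppose that an arc of trajectory in $U\times\R$ starts on the graph and
ends in one of these open sets. Then nearby arcs which start in the other one end
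there too, which is impossible. So the graph is also forward invariant.
\end{proof}

\section{Applications to nonholonomic Mechanics}\label{sec5}

\subsection{Mechanical systems with two degrees of freedom}

Consider a Lagrangian of mechanical type on $TQ$, with kinetic metric
${\mathcal G}$ and potential $V$, and a constraint distribution $D\subseteq TQ$.
Let $P:TQ\to D$ be the orthogonal projector. By \cite[Section 5.2]{LMM}, the
Lagrange-D'Alembert equations are the Hamilton equations of
$h=\frac12\|p\|^2+V$ for the skew-symmetric algebroid with bracket
$\lcf X,Y\rcf_D=P[X,Y]$ and with the inclusion as anchor. The zero section is a
cocycle and $h\geq V$, so $E_c=\max V$. Unimodularity does not involve $V$. Thus
Theorem \ref{main} gives the following.

\begin{corollary}\label{mech}
Let $D$ be a trivial, completely nonholonomic distribution of rank two on a closed
connected Riemannian manifold $Q$. Suppose that the motion without potential
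preserves a measure $\mu\otimes dp_1dp_2$. Then, for every smooth potential $V$
and every $E>\max V$, the nonholonomic Hamilton-Jacobi equation has a complete
entropy solution of energy $E$. For $E<\max V$ it has no solution.
\end{corollary}

If the basis is orthonormal and $\alpha^0=0$, the solutions are
$\alpha=\sqrt{2(E-V)}\,(\cos\theta,\sin\theta)$, where
\[
\dv\Big(\sqrt{2(E-V)}\,(\sin\theta\,X_1-\cos\theta\,X_2)\Big)=0 .
\]
In the examples below, $V$ is an arbitrary function on $Q$. In general it leaves
no symmetry by which the system could be reduced.

\medskip\noindent{\it An explicit example:} \emph{The knife edge on a surface}.
Let $Q$ be the unit tangent bundle of a closed oriented Riemannian surface, with
the Sasaki metric. The constraint forbids sideways motion, so $D$ is spanned by
the geodesic vector field $X_1$ and the generator $X_2$ of rotations. The bracket
$[X_1,X_2]$ is a unit vector field orthogonal to $D$. Hence $D$ is a contact
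distribution and $C^1=C^2=0$. Both $X_1$ and $X_2$ preserve the Liouville volume,
and Corollary \ref{mech} applies.

For $V=0$, the constants $\theta_c=c$ form a smooth complete solution. The motion
on $\theta_0$ is the geodesic flow of the surface, which is Anosov if the
curvature is negative. So even a smooth complete solution does not make a
nonholonomic system integrable.

\medskip\noindent{\it An explicit example:} \emph{The vertical rolling disk}.
On a periodic floor, $Q=\T^4$ with coordinates $(x,y,\phi,\psi)$. For a disk of
radius $a$, the distribution is spanned by
\[
X_1=\partial_\psi+a\cos\phi\,\partial_x+a\sin\phi\,\partial_y,\qquad
X_2=\partial_\phi .
\]
These fields preserve the standard volume, and their bracket is orthogonal to $D$.
Together with $[X_2,X_1]$ and $[X_2,[X_2,X_1]]$ they span $TQ$. So Corollary
\ref{mech} applies.

\medskip\noindent{\it An explicit example:} \emph{The Suslov and Veselova tops}.
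Here $Q=SO(3)$, and one component of the angular velocity vanishes. For the Suslov
top with the constraint along a principal axis, $D$ is spanned by two
left-invariant fields whose bracket is orthogonal to $D$, and $\mu$ is Haar
measure. For the Veselova top, $D$ is right-invariant and an invariant measure of
the required form was found in \cite{VV}. In both cases $D$ is a trivial contact
distribution, and Corollary \ref{mech} applies for every inertia tensor.

\subsection{The limits of the theory}\label{limits}

\begin{remark}{\bf Smooth solutions are not enough.}
Take $D=T\T^2$ and $V=0$. A foliation of an energy level by smooth invariant
graphs excludes conjugate points, and then the metric is flat by Hopf's theorem
\cite{Hopf}. So Theorem \ref{main} is false in the smooth class.
\end{remark}

\begin{remark}{\bf The invariant volume cannot be dropped.}
The Chaplygin sleigh, reduced by $SE(2)$, is a system on an algebroid over a point
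with $\lcf X_1,X_2\rcf_D\neq0$. It is not unimodular, and its cocycles form a
line. Each circle of positive energy contains exactly two solutions, so there is
no complete solution.
\end{remark}

\begin{remark}{\bf The theorem fails in rank three.}
On $\R^3/(2\pi\mathbb Z)^3$, consider the algebroid with
$\rho_D(X_i)=\partial/\partial q^i$ and $\lcf X_1,X_2\rcf_D=\frac12X_3$, together
with the cyclic permutations of this relation. It is trivial and transitive, and
its Hamiltonian vector fields preserve $dq\,dp$. The cocycle condition is
$\mathrm{curl}\,\alpha=\frac12\alpha$. By Fourier series, its only distributional
solution is $\alpha=0$. So for $h=\frac12\|p\|^2$ we have $E_c=0$, and there is no
weak solution of any positive energy.
\end{remark}

\begin{remark}{\bf A shock may open into a fan.}
In weak KAM theory, trajectories on the graph of a solution stay on it for all
negative times. This can fail for nonintegrable constraints, and so Theorem
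\ref{HJtheorem} needs a continuity hypothesis. A local model on $\R^3$ is
\[
Y_1=\partial_y,\qquad Y_2=\partial_x+y\,\partial_z,\qquad C^1=C^2=0,\qquad
\gamma(s)=(-s^2/2,s).
\]
For functions independent of $x$, equation (\ref{law}) is
$\theta_y+y(\theta^2/2)_z=0$. Let $\theta=\mathrm{sign}\,z$ for $y\leq0$, and
$\theta=\max(-1,\min(1,2z/y^2))$ for $y>0$. By Remark \ref{shock}, this satisfies
the entropy condition. The trajectories $z=sy^2/2$ with $|s|<1$ lie on its graph
for $y>0$, but not for $y<0$.
\end{remark}

\begin{remark}\label{history}{\bf Previous approaches.}
Equation (\ref{hj2}) was introduced and solved in examples in \cite{ILM,LMM,OB}.
For Chaplygin systems which become Hamiltonian after a change of time, it was
related to a classical Hamilton-Jacobi equation in \cite{OFBZ}. Complete solutions
and their first integrals are discussed in \cite{Ca}. These works deal with smooth
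solutions. There is a weak KAM theory for sub-Riemannian Lagrangians \cite{SM},
but it concerns the variational constrained problem, whose trajectories and
Hamilton-Jacobi equation are different from those considered here.

For the eikonal equation in the Euclidean plane, an entropy condition on the
lifted angle appears in micromagnetics, and its relation with viscosity solutions
is established in \cite{ALR}. Equation (\ref{law}) is a cell problem of the kind
which arises in the homogenization of conservation laws. Dalibard solved the
viscous cell problem \cite{Da1}. In her inviscid theory \cite{Da2}, the existence
of bounded stationary solutions is a hypothesis. The proof of Proposition
\ref{quantiles} is a form of Edelstein's asymptotic centre argument \cite{Ed}, and
level sets of distribution functions were used by Panov \cite{Pa} in the study of
measure-valued solutions.
\end{remark}

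\section{Conclusions and Future Work}

We have shown that, with two degrees of freedom, the nonholonomic Hamilton-Jacobi
equation has a global existence theory with the same kind of energy threshold as
the classical one. The invariant volume plays the part of the missing variational
principle, and complete nonholonomy controls the solutions.

Several questions remain. We do not know whether solutions exist at $E=E_c$,
whether the angles $\theta_c$ are bounded, or how large their sets of continuity
are. Uniqueness has not been addressed. It would also be interesting to decide
whether the existence of complete entropy solutions, for all convex Hamiltonians
and all supercritical energies, characterizes unimodular algebroids.

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\it Proof of Proposition \ref{resolvent}.}
Choose a Riemannian metric on $Q$ with volume $\mu$ and Laplacian $\Delta$. For
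$\lambda>0$, $0<\varepsilon\leq1$ and smooth $g$, consider the equation
\begin{equation}\label{visc}
v+\lambda\big(\dv F(v)-\varepsilon\Delta v\big)=g .
\end{equation}
By periodicity, $F$ and all its derivatives are bounded. So
$v\mapsto(1-\lambda\varepsilon\Delta)^{-1}(g-\lambda\dv F(v))$ maps $L^2$
continuously into a bounded subset of $H^1$. By Schauder's theorem (\ref{visc})
has a solution. It is smooth by elliptic regularity, and $\bar v=\bar g$.

\smallskip
{\it Contraction.} Let $v_1,v_2$ be solutions for $g_1,g_2$, and put $u=v_1-v_2$.
Then $F(v_1)-F(v_2)=uZ$ for a smooth vector field $Z$. Integrate the difference of
the equations over $\{u>t\}$, where $t>0$ is a regular value of $u$. By the
divergence theorem, the integral of $\Delta u$ is nonpositive, and the integral of
$\dv(uZ)$ equals that of $t\dv Z$. Letting $t\to0$, we obtain
$\int u^+d\mu\leq\int(g_1-g_2)^+d\mu$. Thus the solution $v=J_\varepsilon g$ is
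unique, and $J_\varepsilon$ extends to a map on $L^1$ with properties (i) and (ii).

\smallskip
{\it Gradient bound.} Put $\xi=\nabla v$ and $Z=F'(v)$. Then
\[
\dv F(v)=\langle Z,\xi\rangle+G(v),\qquad
\dv Z=\langle F''(v),\xi\rangle+G'(v).
\]
Take the gradient of (\ref{visc}) and use Bochner's formula. The only term
quadratic in $\xi$ is $\langle F''(v),\xi\rangle\xi$, so
\[
\xi+\lambda\big(\nabla_Z\xi+(\dv Z)\xi-\varepsilon\Delta\xi\big)
=\nabla g+\lambda\rho,\qquad|\rho|\leq C_0(1+|\xi|).
\]
Here $\Delta\xi$ is the connection Laplacian, and $C_0>0$ depends only on $F$ and
the metric. For $\sigma>0$, let $W=(\sigma^2+|\xi|^2)^{1/2}$. We have
\[
\frac{\langle\Delta\xi,\xi\rangle}{W}\leq\Delta W,\qquad
\frac{\langle\nabla_Z\xi+(\dv Z)\xi,\xi\rangle}{W}
=\dv(WZ)-\frac{\sigma^2}{W}\dv Z .
\]
Multiply the equation for $\xi$ by $\xi/W$, integrate over $Q$ and let
$\sigma\to0$. The result is
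$\|\xi\|_1\leq\|\nabla g\|_1+\lambda C_0(1+\|\xi\|_1)$. We now fix
$\lambda=1/(2C_0)$. Then
\[
\|\nabla J_\varepsilon g\|_1\leq2\|\nabla g\|_1+1\quad\mbox{ for all }\varepsilon .
\]

\smallskip
{\it The limit.} By Rellich's theorem, the family $(J_\varepsilon g)_\varepsilon$
is relatively compact in $L^1$ for each smooth $g$. By a diagonal argument, there
is a sequence $\varepsilon_n\to0$ along which it converges for all $g$ in a
countable dense set. By the contraction property it then converges for all
$g\in L^1$. The limit $J$ satisfies (i) and (ii).

Let $g$ be smooth, $v=J_\varepsilon g$ and $f=(g-v)/\lambda$. Let $k$ be a regular
value of $v$, let $\zeta\geq0$ be smooth, and define $m_k$ by (\ref{mk}) with $v$
in place of $\theta$. Since $F(v)-F(k)$ vanishes on $\{v=k\}$, the divergence
theorem gives
\[
\langle m_k,\zeta\rangle=-\varepsilon\int_{\{v>k\}}\zeta\,\Delta v\,d\mu
\geq-\varepsilon\int_Q(v-k)^+\Delta\zeta\,d\mu .
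\]
By Sard's theorem, almost every $k$ is a regular value of all the
$J_{\varepsilon_n}g$. We pass to the limit in this inequality, as explained after
Definition \ref{entropy}, and in (\ref{visc}). This proves (iii) for smooth $g$,
and the general case follows by density.

Finally, if $\theta$ is a smooth solution of (\ref{law}), then
$\theta=J_\varepsilon(\theta-\lambda\varepsilon\Delta\theta)$. So
$\|J_\varepsilon\theta-\theta\|_1\leq\lambda\varepsilon\|\Delta\theta\|_1$, which
proves (iv). \hfill$\Box$

\medskip\noindent{\it Proof of Proposition \ref{quantiles}.}
For $v\in L^1$ and $0<\tau<1$, put
\[
N_\tau(v)=\tau\bar v+\lim_{n\to\infty}\int(\theta_n-v)^+d\mu
=\int_Q\Big(\tau v(q)+\int_\R(s-v(q))^+d\nu_q(s)\Big)d\mu .
\]
In the limit, $\theta_n$ may be replaced by $J\theta_n$. Therefore properties (i)
and (ii) of Proposition \ref{resolvent} give
\begin{equation}\label{lyap}
N_\tau(Jv)\leq N_\tau(v).
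\end{equation}

For fixed $q$, the convex function $x\mapsto\tau x+\int(s-x)^+d\nu_q(s)$ is
minimal exactly when
\begin{equation}\label{minim}
\nu_q((x,\infty))\leq\tau\leq\nu_q([x,\infty)).
\end{equation}
These points form a compact interval $[v_\tau(q),v_\tau^*(q)]$. By Markov's
inequality, they satisfy $\min(\tau,1-\tau)\,|x|\leq\int|s|\,d\nu_q$. So $v_\tau$
and $v_\tau^*$ belong to $L^1$, and the minimizers of $N_\tau$ are exactly the
functions between them.

By (\ref{minim}), $v_{\tau'}^*\leq v_\tau$ for $\tau<\tau'$. Hence the open
intervals $(\overline{v_\tau},\overline{v_\tau^*})$ are pairwise disjoint, and all
but countably many of them are empty. For every such $\tau$, the function $v_\tau$
is the unique minimizer of $N_\tau$. Then (\ref{lyap}) forces $Jv_\tau=v_\tau$.
\hfill$\Box$

\end{document}
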